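\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Polyharmonic operators with indefinite weights]{Approximation order and Weyl's law for polyharmonic operators with indefinite weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the polyharmonic operator of order $2\ell>m$ on the $m$-dimensional unit cube with an arbitrary real distribution of class $H^{-\ell}$ as its weight. Our main result bounds the negative eigenvalues by the Ces\`aro means of the positive ones, taken with the Weyl exponent $m/(2\ell)$. The bound is optimal, and for a weight of one sign it reduces to the classical estimate of Birman and Solomjak. We determine the orders of both halves of the spectrum by means of $L^q$-spectra and show that they coincide as soon as one of them exceeds the Weyl exponent. As an application, we prove that summability of the positive eigenvalues with this exponent forces the negative eigenvalues to obey Weyl's law. The coincidence of the orders is also established for planar Kre\u{\i}n--Feller operators.
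\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

We first fix the setting. Let $m,\ell\in\mathbb N$, let $\Lambda$ be the Lebesgue measure on $\mathbb R^m$, and let $\Q:=(0,1]^m$. We write $H$ for the real Sobolev space $W_2^\ell(\Q)$ with the Hilbert norm
\[
\|u\|^2:=\int_\Q\bigl(|\nabla_\ell u|^2+u^2\bigr)\dd\Lambda,\qquad|\nabla_\ell u|^2:=\sum_{|\gamma|=\ell}|D^\gamma u|^2 .
\]
Except in Section~\ref{sec:plane} we assume
\begin{equation}\label{eq:standing}
\varrho:=2\ell-m>0,\qquad\text{and we put}\quad\sigma:=\frac m{2\ell}\in(0,1).
\end{equation}
Then $H$ is an algebra of continuous functions. A \emph{weight} is a bounded linear functional $V$ on $H$, and its norm is denoted by $\|V\|_*$. Every finite signed measure on $\Q$ is a weight, and so are many distributions which are not measures. The \emph{polyharmonic operator} $T_V$ is the self-adjoint operator on $H$ given by
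\[
\langle T_Vu,v\rangle=V(uv),\qquad u,v\in H .
\]
It is compact (see Lemma~\ref{lem:count}). Let $\lambda_1^\pm\ge\lambda_2^\pm\ge\dots$ be the positive eigenvalues of $\pm T_V$, followed by zeros if there are only finitely many. We set $n_\pm(t):=\card\{n:\lambda_n^\pm>t\}$ and $n(t):=n_+(t)+n_-(t)$. The \emph{orders} of the two halves of the spectrum are
\[
s^\pm:=\inf\Bigl\{s>0:\sum_n(\lambda_n^\pm)^s<\infty\Bigr\},\qquad\text{so that}\quad\limsup_{n\to\infty}\frac{\log\lambda_n^\pm}{\log n}=-\frac1{s^\pm}.
\]
Arranged in a single decreasing sequence, the numbers $\lambda_n^\pm$ are the Kolmogorov diameters of the image under $T_V$ of the unit sphere of $H$. If $V=\nu$ is a positive measure, then $(\lambda_{n+1}^+)^{1/2}$ is the $n$-diameter of this sphere in $L^2_\nu$, and the upper approximation order is $-1/(2s^+)$.

For positive measures Birman and Solomjak \cite{BS67,BS70} proved
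\begin{equation}\label{eq:BS}
\lambda_n^+\le C\,\nu(\Q)\,n^{-1/\sigma},
\end{equation}
and Borzov \cite{Bo} obtained $\lambda_n^+=o(n^{-1/\sigma})$ for singular $\nu$. Kesseb\"ohmer and Niemann \cite{KN1} bounded $s^+$ by the point at which the $L^q$-spectrum of $\nu$ meets the line $s\mapsto\varrho s$, and Kesseb\"ohmer and Wiegmann \cite{KW} showed that this is the exact value. For further results on positive measures see \cite{KN2,NR,W26}.

Much less is known when the weight changes sign. Boundedness and compactness of forms of this kind are understood \cite{MV}. There are also Schatten class criteria for related forms \cite{JP}, but these concern singular values and do not separate the two signs. Asymptotic formulae for $n_+$ and $n_-$ are available for integrable densities \cite{BS70,BS80}, and for self-similar distributions on an interval \cite{VS}. Here we ask what can be said about the two halves of the spectrum of an arbitrary weight. It turns out that each half controls the other. We write
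\[
M:=\max\{-V(1),0\}.
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}. There is a constant $C$, depending only on $m$ and $\ell$, such that for every weight $V$ and every $n\in\mathbb N$
\[
(\lambda_n^-)^\sigma\le\frac Cn\Bigl(M^\sigma+\sum_{i=1}^n(\lambda_i^+)^\sigma\Bigr).
\]
\end{thm}

\begin{rem}
Applying the theorem to $-V$ exchanges the signs. For $V=-\nu$ all $\lambda_i^+$ vanish and we recover \eqref{eq:BS}. Thus the sign condition in the Birman--Solomjak estimate can be replaced by information on the other half of the spectrum. The Ces\`aro mean cannot be replaced by anything of smaller order (Theorem~\ref{thm:optimal}). Assumption \eqref{eq:standing} is necessary: if $2\ell\le m$ and $-V$ is the normalised Lebesgue measure on a shrinking ball, then $\lambda_1^-\to\infty$.
\end{rem}

To compute the orders we need a substitute for the mass of a cube. Let $\D_k$, $k\ge0$, be the set of half-open dyadic subcubes of $\Q$ of side length $2^{-k}$, and let $\D:=\bigcup_k\D_k$. For $Q\in\D$ with side length $r_Q$ we put, with distances taken in the maximum norm,
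\[
\wh Q:=\{x\in\Q:\dist(x,Q)<r_Q/4\},\qquad H(Q):=\{u\in H:u=0\text{ on }\Q\setminus\wh Q\},
\]
and we define
\begin{align*}
\J(Q)=\J_V(Q)&:=r_Q^{\varrho/2}\sup\{V(f):f\in H(Q),\ \|f\|\le1\},\\
J^\pm(Q)&:=\sup\{\pm V(u^2):u\in H(Q),\ \|u\|\le1\}.
\end{align*}
For $F:\D\to[0,\infty)$ and $s>0$ let
\[
\beta_F(s):=\limsup_{k\to\infty}\frac{\log\sum_{Q\in\D_k}\bigl(r_Q^{-\varrho}F(Q)\bigr)^s}{\log2^k},\qquad s_\varrho(F):=\inf\{s>0:\beta_F(s)\le\varrho s\}.
\]
For a positive measure we have $c\,\nu(Q)\le r_Q^{-\varrho}\J_\nu(Q)\le C\nu(\wh Q)$. In that case $\beta_\J$ is the $L^q$-spectrum of $\nu$, and $s_\varrho(\J)$ is the quantity introduced in \cite{KN1}.

\begin{thm}\label{thm:orders}
Assume \eqref{eq:standing}.
\begin{enumerate}
\item[(i)] For every weight, $s^\pm=s_\varrho(J^\pm)$ and $\max\{s^+,s^-\}=s_\varrho(\J)\le2\sigma$.
\item[(ii)] For $s>\sigma$ we have, with constants depending only on $m,\ell,s$,
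\[
M^s+\sum_n(\lambda_n^+)^s\asymp\sum_{Q\in\D}\J(Q)^s .
\]
In particular, $s^+=s^-=s_\varrho(\J)$ whenever $s_\varrho(\J)>\sigma$. Moreover, if $\lambda_n^+\asymp n^{-1/s}$ for some $s>\sigma$, then $\lambda_n^-\asymp n^{-1/s}$.
\item[(iii)] The set of all pairs $(s^+,s^-)$ which occur is
\[
[0,\sigma]^2\cup\{(s,s):\sigma<s\le2\sigma\}.
\]
\end{enumerate}
\end{thm}

Above the Weyl exponent $\sigma$, each half of the spectrum is therefore governed by the local $H^{-\ell}$-norms of $V$, which do not see the sign. Below it the two orders are independent. There our formula for the smaller one involves the local eigenvalues $J^\pm(Q)$, and we have no more explicit expression for it.

At the Weyl exponent itself we obtain an exact asymptotic formula. We identify a bounded function $G$ with the weight $f\mapsto\int Gf\dd\Lambda$, and we put $\omega:=(2\pi)^{-m}\Lambda\{\xi:\sum_{|\gamma|=\ell}\xi^{2\gamma}<1\}$.

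\begin{thm}\label{thm:weyl}
Assume \eqref{eq:standing}. Let $V$ be a finite sum of weights, each of which satisfies $\sum_n(\lambda_n^+)^\sigma<\infty$ or $\sum_n(\lambda_n^-)^\sigma<\infty$. Then for $\Lambda$-almost every $x$ there is a unique number $g(x)$ such that $r_Q^{-2\ell}\J_{V-g(x)}(Q)\to0$ as the dyadic cube $Q\ni x$ shrinks. The function $|g|^\sigma$ is integrable and
\[
\lim_{t\searrow0}t^\sigma n_\pm(t)=\omega\int_\Q\max\{\pm g,0\}^\sigma\dd\Lambda .
\]
\end{thm}

So Weyl's law for the negative eigenvalues follows from $\sum_n(\lambda_n^+)^\sigma<\infty$ alone, although $V$ need not be a measure. Every finite signed measure satisfies the hypothesis, so the theorem contains the asymptotic results of \cite{BS70,Bo}. In Section~\ref{sec:optimal} we show that the summability condition is sharp. In Section~\ref{sec:plane} we treat the Laplacian in the plane, where $\varrho=0$, and prove that $\max\{s^+,s^-\}>1$ still implies $s^+=s^-$.

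For $m=\ell=1$ the eigenvalues are the reciprocal zeros of an entire function. In this case Theorems~\ref{thm:main} and~\ref{thm:weyl} are close relatives of the $\cos\pi\rho$ theorem, of the Cartwright--Levinson theorem, and of the theorems of Kre\u{\i}n and Matsaev on Volterra operators \cite{GK,Le}, and we do not claim that the phenomenon is new there. We know of no earlier result of this type for $m\ge2$.

Our proofs use real variable methods only. Lemma~\ref{lem:count} and Theorem~\ref{thm:orders}(i) adapt the partition method of \cite{BS67}, in the form used in \cite{KN1,KN2}, by means of the familiar localisation with a quadratic partition of unity. The central step is Proposition~\ref{prop:mass}. It rests on the square root argument which shows that positive functionals on a Banach algebra are bounded. Proposition~\ref{prop:maximal} is modelled on Burkholder's theorem on one-sided maximal functions \cite{Bu}, and Section~\ref{sec:weyl} uses a decomposition in the manner of Calder\'on and Zygmund \cite{CZ}.

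\section{Optimal partitions}

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $m$ and $\ell$. The parent of $Q\in\D$ is $Q^+$, with $\Q^+:=\Q$. The space of polynomials of degree less than $\ell$ is $\Pi$. We put
\[
J(Q):=\max\{J^+(Q),J^-(Q)\}.
\]
The functions $J^\pm$, $J$ and $\J$ are monotone under inclusion. Since $J(Q)$ is the norm of a symmetric form on a Hilbert space, $|V(uv)|\le J(Q)\|u\|\|v\|$ for $u,v\in H(Q)$.

\subsection{Local estimates}

For $v\in W_2^\ell(\wh Q)$ let
\[
|v|_Q^2:=r_Q^\varrho\int_{\wh Q}|\nabla_\ell v|^2\dd\Lambda+r_Q^{-m}\int_{\wh Q}v^2\dd\Lambda .
\]
Up to scaling, the boxes $\wh Q$ have finitely many shapes. Hence the Sobolev embedding theorem, the algebra property \cite[Theorem 4.39]{AF}, and the inequalities of Poincar\'e and Friedrichs give
\begin{align}
&\sup_{\wh Q}|v|\le C|v|_Q,\qquad|vw|_Q\le C|v|_Q|w|_Q,\label{eq:alg}\\
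&|v|_Q^2\le Cr_Q^\varrho\int_{\wh Q}|\nabla_\ell v|^2\dd\Lambda\qquad\text{if }v\perp\Pi\text{ in }L^2(\wh Q),\label{eq:poin}\\
&r_Q^{\varrho/2}\|u\|\le|u|_Q\le Cr_Q^{\varrho/2}\|u\|\qquad\text{if }u\in H(Q).\label{eq:fried}
\end{align}

\begin{lem}\label{lem:local}
For all $Q\in\D$,
\begin{equation}\label{eq:compare}
cJ(Q)\le\J(Q)\le CJ(Q^+),\qquad\J(Q)\le r_Q^{\varrho/2}\|V\|_* .
\end{equation}
If $r_Q/4\le d\le1$ and $\{x\in\Q:\dist(x,\wh Q)<d\}\subset\wh{Q'}$ for some $Q'\in\D$, then
\begin{equation}\label{eq:deep}
\J(Q)\le C(r_Q/d)^{\varrho/2}J(Q').
\end{equation}
\end{lem}

\begin{proof}
For $u\in H(Q)$, \eqref{eq:alg} and \eqref{eq:fried} give $\|u^2\|\le Cr_Q^{\varrho/2}\|u\|^2$. Hence $J(Q)\le C\J(Q)$. To prove \eqref{eq:deep}, choose a smooth $\phi\in H(Q')$ with $\phi=1$ on $\wh Q$ and $\|\phi\|\le Cd^{-\varrho/2}$. For $f\in H(Q)$ we have $V(f)=V(\phi f)\le J(Q')\|\phi\|\|f\|$, as required. The choice $Q'=Q^+$, $d=r_Q/4$ gives $\J(Q)\le CJ(Q^+)$. The remaining bound is immediate from the definition.
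\end{proof}

In particular, for each $t>0$ only finitely many cubes satisfy $J(Q)>t$.

\subsection{Graded partitions}

Let $aQ$ be the closed cube in $\mathbb R^m$ with the same centre as $Q$ and side length $ar_Q$. We write $Q\preceq Q'$ if $3Q\subset3Q'$. This is a partial order on $\D$, and $Q\subset Q'$ implies $Q\preceq Q'$. A set $\cS\subset\D$ is an \emph{upper family} if $Q\in\cS$ and $Q\preceq Q'$ imply $Q'\in\cS$. We let $\cP(\cS)$ be the set of cubes which are maximal under inclusion among those not in $\cS$.

The smallest upper family containing $\mathcal A\subset\D$ is denoted by $\mathcal A^\uparrow$. If $\mathcal A$ contains the ancestors of its elements, then
\begin{equation}\label{eq:closure}
\card\mathcal A^\uparrow\le3^m\card\mathcal A .
\end{equation}
Indeed, if $Q\in\mathcal A$ and $Q\preceq Q'$, then the ancestor of $Q$ of side length $r_{Q'}$ lies in $3Q'$.

\begin{lem}\label{lem:graded}
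Let $\cS$ be an upper family.
\begin{enumerate}
\item[(i)] If $Q\in\cS$, $R\notin\cS$ and $\wh Q\cap\wh R\ne\varnothing$, then $r_R\le r_Q$.
\item[(ii)] For $R,R'\in\cP(\cS)$ write $R\sim R'$ if $\wh R\cap\wh{R'}\ne\varnothing$. Then $R\sim R'$ implies $r_R\le2r_{R'}$, and each $R$ is related to at most $C$ cubes.
\item[(iii)] If $\cS$ is finite, then $\cP(\cS)$ is a partition of $\Q$ into at most $\max\{1,2^m\card\cS\}$ cubes. There are smooth functions $\chi_R\ge0$, $R\in\cP(\cS)$, with $\sum_R\chi_R^2=1$ on $\Q$, $\chi_R\ge c$ on $R$ and $|D^\gamma\chi_R|\le Cr_R^{-|\gamma|}$ for $|\gamma|\le\ell$, such that
\begin{equation}\label{eq:cut}
\chi_Rv\in H(R)\quad\text{and}\quad\|\chi_Rv\|\le Cr_R^{-\varrho/2}|v|_R\qquad\text{for }v\in W_2^\ell(\wh R).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $r_R>r_Q$, and let $Q_1\supset Q$ be the dyadic cube of side length $r_R/2$. Then $Q_1\in\cS$ and $\dist(Q_1,R)<3r_R/8$. This distance is a multiple of $r_R/2$, so it is zero. Hence $Q_1\preceq R$ and $R\in\cS$, a contradiction.

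(ii) We may assume $\cS\ne\varnothing$. Apply (i) with $Q=(R')^+$. The second claim follows because the cubes related to $R$ are disjoint and of comparable size.

(iii) The first claim is clear. Take standard cut-off functions $\varphi_R$ which equal $1$ on $R$ and vanish at distance $r_R/8$ or more from $R$. Put $\chi_R:=\varphi_R(\sum_{R'}\varphi_{R'}^2)^{-1/2}$. The stated bounds follow from (ii), \eqref{eq:alg} and \eqref{eq:fried}.
\end{proof}

\subsection{The mass inequality}

For a positive measure, the masses of the cubes of a partition add up to $\nu(\Q)$. The following inequality takes the place of this fact.

\begin{prop}\label{prop:mass}
There is $\eta\in(0,1)$, depending only on $m$ and $\ell$, with the following property. Put
\[
P(Q):=\begin{cases}J(Q)&\text{if }J^+(Q)\ge\eta J(Q),\\0&\text{otherwise.}\end{cases}
\]
Then for every finite upper family $\cS$,
\[
\sum_{R\in\cP(\cS)}r_R^{-\varrho}J(R)\le C\Bigl(M+\sum_{R\in\cP(\cS)}r_R^{-\varrho}P(R)\Bigr).
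\]
\end{prop}

\begin{proof}
For $R\in\cP(\cS)$ define $L_R(v):=-V(\chi_R^2v)$ on $W_2^\ell(\wh R)$, and let $\|L_R\|$ be its norm with respect to $|\cdot|_R$. By \eqref{eq:alg} and the binomial series there is $c_0>0$ such that for $|v|_R\le c_0$ we can write $1\pm v=w_\pm^2$ with $|w_\pm|_R\le C$. By \eqref{eq:cut},
\[
L_R(1\pm v)=-V\bigl((\chi_Rw_\pm)^2\bigr)\ge-Cr_R^{-\varrho}J^+(R).
\]
Consequently,
\begin{equation}\label{eq:root}
c_0\|L_R\|\le L_R(1)+Cr_R^{-\varrho}J^+(R).
\end{equation}
Next let $u\in H(R)$ with $\|u\|\le1$. For $R'\sim R$ we have $|u^2|_{R'}\le C|u|_{R'}^2\le C|u|_R^2\le Cr_R^\varrho$. Since $V(u^2)=-\sum_{R'\sim R}L_{R'}(u^2)$, we obtain
\[
r_R^{-\varrho}J(R)\le C\sum_{R'\sim R}\|L_{R'}\| .
\]
Now sum over $R$, and use \eqref{eq:root} together with $\sum_RL_R(1)=-V(1)$. For some $C_1\ge1$ this gives
\[
\sum_Rr_R^{-\varrho}J(R)\le C_1M+C_1\sum_Rr_R^{-\varrho}J^+(R).
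\]
Put $\eta:=1/(2C_1)$. Since $J^+\le P+\eta J$, the claim follows by absorption.
\end{proof}

\begin{rem}
Let $V$ be any linear functional on $\mathcal C^\infty(\overline\Q)$ with $V(u^2)\le K\|u\|^2$ for all $u$. The argument for \eqref{eq:root}, with $R=\Q$, gives $|V(f)|\le C(K+M)\|f\|$. Hence a distribution whose form is bounded on one side is automatically a weight, and nothing is lost by considering weights only.
\end{rem}

We now apply the mass inequality to stopping time partitions. For $F:\D\to[0,\infty)$ let
\[
F_k(x):=r_Q^{-2\ell}F(Q)\quad\text{for }x\in Q\in\D_k,\qquad F^*:=\sup_kF_k .
\]
For $\cU\subset\D$ let $J_\cU$ be equal to $J$ on $\cU$ and zero elsewhere. Let $\cU'$ consist of the cubes of $\cU$ and their children.

\begin{prop}\label{prop:maximal}
For every finite upper family $\cU\ne\varnothing$,
\[
\int_\Q(J_\cU^*)^\sigma\dd\Lambda\le C\Bigl(M^\sigma+\sum_{R\in\cU'}P(R)^\sigma\Bigr).
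\]
\end{prop}

\begin{proof}
We may assume $V\neq0$. Write $j(Q):=r_Q^{-2\ell}J(Q)$ and $p(Q):=r_Q^{-2\ell}P(Q)$. Then $r_Q^{-\varrho}J(Q)=\Lambda(Q)j(Q)$, and likewise for $P$. Put $\alpha_0:=\max\{J(\Q),M\}>0$. Proposition~\ref{prop:mass} with $\cS=\varnothing$ gives $\alpha_0\le C(M+P(\Q))$.

Fix $\alpha\ge\alpha_0$ and let
\[
\cE:=\{Q\in\cU:j(Q)>\alpha\},\qquad\cS:=\{Q\in\cU:\text{there is no }Q'\in\cE\text{ with }Q\preceq Q'\}.
\]
Then $\cS$ is a finite upper family containing $\Q$. Every $R\in\cP(\cS)$ has its parent in $\cS$. Hence $R\in\cU'$ and
\[
p(R)\le j(R)\le4^\ell j(R^+)\le4^\ell\alpha .
\]
If $Q$ is a $\preceq$-maximal element of $\cE$, then $Q^+\in\cS$ and $Q\notin\cS$, so $Q\in\cP(\cS)$. The set $\{J_\cU^*>\alpha\}$ is the union of $\cE$, and is therefore covered by the triples of these maximal cubes. Proposition~\ref{prop:mass} now yields
\[
\alpha\,\Lambda\{J_\cU^*>\alpha\}\le3^m\sum_{R\in\cP(\cS)}\Lambda(R)j(R)\le C\Bigl(M+\sum_{R\in\cU':\ p(R)\le4^\ell\alpha}\Lambda(R)p(R)\Bigr).
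\]
Multiply by $\sigma\alpha^{\sigma-2}$ and integrate over $\alpha\ge\alpha_0$. As $\sigma<1$, we get
\[
\int_\Q(J_\cU^*)^\sigma\dd\Lambda\le\alpha_0^\sigma+CM\alpha_0^{\sigma-1}+C\sum_{R\in\cU'}\Lambda(R)p(R)^\sigma .
\]
Finally, $M\le\alpha_0$, and $\Lambda(R)p(R)^\sigma=P(R)^\sigma$ because $2\ell\sigma=m$.
\end{proof}

The maximal function controls the number of large cubes.

\begin{lem}\label{lem:number}
If $F^*$ is $\sigma$-integrable, then for all $t>0$
\[
t^\sigma\card\{Q:F(Q)>t\}\le2\int_\Q(F^*)^\sigma\dd\Lambda .
\]
As $t\searrow0$, the upper limit of the left-hand side is at most $2\int_\Q(\limsup_kF_k)^\sigma\dd\Lambda$.
\end{lem}

\begin{proof}
The left-hand side is the integral over $x\in\Q$ of $\sum t^\sigma2^{km}$, where the sum extends over all $k$ with $t^\sigma2^{km}<F_k(x)^\sigma$. The terms with $k\ge k_0$ add up to at most $2\sup_{k\ge k_0}F_k(x)^\sigma$. The finitely many others tend to zero with $t$. The first claim is the case $k_0=0$, and the second follows from Fatou's lemma for upper limits.
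\end{proof}

\section{Approximation order}

\subsection{Counting eigenvalues by cubes}

Recall that $n_\pm(t)$ is the largest dimension of a subspace on which $\pm V(u^2)>t\|u\|^2$ for $u\neq0$. Spaces $H(Q)$ with disjoint boxes $\wh Q$ are orthogonal, both in $H$ and for the form $V(uv)$. Hence
\begin{equation}\label{eq:disjoint}
N\text{ cubes with disjoint boxes }\wh Q\text{ and }J^\pm(Q)>t\quad\Longrightarrow\quad n_\pm(t)\ge N .
\end{equation}

\begin{lem}\label{lem:count}
For all $t>0$ and $k\ge0$,
\[
n_\pm(Ct)\le C\card\{Q\in\D:J^\pm(Q)>t\},\qquad\card\{Q\in\D_k:J^\pm(Q)>t\}\le2^mn_\pm(t).
\]
In particular, $T_V$ is compact.
\end{lem}

\begin{proof}
The set $\D_k$ splits into $2^m$ classes with disjoint boxes, so the second inequality follows from \eqref{eq:disjoint}.

For the first, let $\mathcal B:=\{Q:J^\pm(Q)>t\}$. If $\mathcal B=\varnothing$, then $J^\pm(\Q)\le t$ and $n_\pm(t)=0$. Otherwise put $\cP:=\cP(\mathcal B^\uparrow)$. By \eqref{eq:closure}, $\card\cP\le C\card\mathcal B$. The functions $u\in H$ with $u\perp\Pi$ in $L^2(\wh R)$ for all $R\in\cP$ form a subspace of codimension at most $C\card\cP$. On this subspace \eqref{eq:cut}, \eqref{eq:poin} and Lemma~\ref{lem:graded}(ii) give
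\[
\pm V(u^2)=\sum_{R\in\cP}\pm V\bigl((\chi_Ru)^2\bigr)\le t\sum_{R\in\cP}\|\chi_Ru\|^2\le Ct\|u\|^2 .\qedhere
\]
\end{proof}

Summing the second inequality over all levels would lose a logarithm. There is no such loss for cubes on which the sign in question is not negligible.

\begin{lem}\label{lem:nolog}
For $t>0$ and $0<\theta\le1$,
\[
\card\{Q\in\D:t<J(Q)\le2t,\ J^\pm(Q)\ge\theta J(Q)\}\le Cn_\pm(\theta t).
\]
\end{lem}

\begin{proof}
Let $\mathcal F$ be the family on the left. By Lemma~\ref{lem:local} there is $L=L(m,\ell)\ge1$ with the following property: if $Lr_Q\le1$ and the box
\[
U_Q:=\{x\in\Q:\dist(x,\wh Q)<Lr_Q\}
\]
lies in $\wh{Q'}$, then $J(Q)\le J(Q')/2$. This cannot happen for $Q,Q'\in\mathcal F$.

Fix $Q\in\mathcal F$, and let $Q'\in\mathcal F$ satisfy $\wh{Q'}\cap\wh Q\ne\varnothing$ and $r_{Q'}>(8L+8)r_Q$. Then $U_Q$ meets $\wh{Q'}$ without being contained in it. So $U_Q$ meets a hyperplane $\{x_i=a\}$ on which a face of $\wh{Q'}$ lies, where $a$ is an odd multiple of $r_{Q'}/4$. Two such numbers belonging to different side lengths $r'<r''$ differ by at least $r'/4$. The sides of $U_Q$ are shorter than $(2L+2)r_Q$. Hence each coordinate $i$ accounts for at most one value of $r_{Q'}$.

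It follows that $\wh Q$ meets $\wh{Q'}$ for at most $C$ cubes $Q'\in\mathcal F$ with $r_{Q'}\ge r_Q$. Select a smallest cube of $\mathcal F$, discard all cubes whose boxes meet its box, and repeat. This produces at least $c\card\mathcal F$ cubes with disjoint boxes, and \eqref{eq:disjoint} applies.
\end{proof}

\subsection{Comparison of the two halves of the spectrum}

We apply Lemma~\ref{lem:nolog} with $\theta=\eta$ to the ranges $(2^i\tau,2^{i+1}\tau]$, $i\ge0$. For every $\tau>0$ this gives
\begin{equation}\label{eq:Psum}
\sum_{Q:\,P(Q)>\tau}P(Q)^\sigma\le C\sum_{i\ge0}(2^i\tau)^\sigma n_+(\eta2^i\tau)\le C\sum_{n:\,\lambda_n^+>\eta\tau}(\lambda_n^+)^\sigma .
\end{equation}
We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $t>0$ and suppose that the finite set $\mathcal B:=\{Q:J(Q)>t\}$ is not empty. Put $\cU:=\mathcal B^\uparrow$, so that $\card\cU'\le C\card\mathcal B$. Apply Lemma~\ref{lem:number} to $J_\cU$, and then Proposition~\ref{prop:maximal}. For any $\varepsilon>0$ we obtain
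\[
t^\sigma\card\mathcal B\le C\Bigl(M^\sigma+(\varepsilon t)^\sigma\card\mathcal B+\sum_{Q:\,P(Q)>\varepsilon t}P(Q)^\sigma\Bigr),
\]
with $C$ independent of $\varepsilon$. Choose $\varepsilon$ with $C\varepsilon^\sigma=1/2$ and absorb the middle term. The resulting inequality is trivial when $\mathcal B=\varnothing$. Combining it with \eqref{eq:Psum} and Lemma~\ref{lem:count}, we find that for all $t>0$
\begin{equation}\label{eq:counting}
t^\sigma n(t)\le C\Bigl(M^\sigma+\sum_{i:\,\lambda_i^+>ct}(\lambda_i^+)^\sigma\Bigr).
\end{equation}

Now let $0<t<\lambda_n^-$, so that $n\le n(t)$. If $\lambda_n^+\le ct$, then the sum in \eqref{eq:counting} involves only indices $i<n$. If $\lambda_n^+>ct$, then $nt^\sigma\le c^{-\sigma}\sum_{i\le n}(\lambda_i^+)^\sigma$. In both cases
\[
nt^\sigma\le C\Bigl(M^\sigma+\sum_{i\le n}(\lambda_i^+)^\sigma\Bigr),
\]
and it remains to let $t\nearrow\lambda_n^-$.
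\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(i) and (ii)]
Let $F\in\{J^+,J^-,\J\}$. The number $\beta_F(s)-\varrho s$ is the exponential growth rate of $\sum_{Q\in\D_k}F(Q)^s$. Since $F(Q)\le Cr_Q^{\varrho/2}\|V\|_*$, we have
\[
s_\varrho(F)=\inf\Bigl\{s>0:\sum_{Q\in\D}F(Q)^s<\infty\Bigr\}.
\]
Integrating Lemma~\ref{lem:count} against $t^{s-1}\dd t$ gives
\begin{equation}\label{eq:levels}
2^{-m}\sup_k\sum_{Q\in\D_k}J^\pm(Q)^s\le\sum_n(\lambda_n^\pm)^s\le C_s\sum_{Q\in\D}J^\pm(Q)^s .
\end{equation}
Therefore $s^\pm=s_\varrho(J^\pm)$.

Lemma~\ref{lem:nolog} with $\theta=1$ shows that $\card\{Q:t<J(Q)\le2t\}\le Cn(t)$. Together with \eqref{eq:levels} and \eqref{eq:compare}, this yields for every $s>0$
\begin{equation}\label{eq:schatten}
\sum_n\bigl((\lambda_n^+)^s+(\lambda_n^-)^s\bigr)\asymp\sum_{Q\in\D}\J(Q)^s .
\end{equation}
Hence $\max\{s^+,s^-\}=s_\varrho(\J)$. By Bessel's inequality, $\sum_{Q\in\D_k}\J(Q)^2\le2^{m-k\varrho}\|V\|_*^2$. For $s\le2$, H\"older's inequality then gives
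\[
\sum_{Q\in\D_k}\J(Q)^s\le C2^{k(m-\ell s)}\|V\|_*^s .
\]
As $m/\ell=2\sigma<2$, we conclude that $s_\varrho(\J)\le2\sigma$. This proves (i).

Let $s>\sigma$. Theorem~\ref{thm:main} and Hardy's inequality with exponent $s/\sigma>1$ give
\[
\sum_n(\lambda_n^-)^s\le C_s\Bigl(M^s+\sum_n(\lambda_n^+)^s\Bigr).
\]
Since $M\le\J(\Q)$, the equivalence in (ii) follows from \eqref{eq:schatten}. Applied to $V$ and to $-V$, it shows that $s^+=s^-=s_\varrho(\J)$ if $s_\varrho(\J)>\sigma$.

Finally, suppose $\lambda_n^+\asymp n^{-1/s}$; the constants may now depend on $V$ and $s$. Theorem~\ref{thm:main} gives $\lambda_n^-\le Cn^{-1/s}$. Apply it once more to $-V$, with the index $Kn$, $K\in\mathbb N$. Splitting the sum at $n$, we obtain
\[
c(Kn)^{-\sigma/s}\le CK^{-1}n^{-\sigma/s}+C(\lambda_n^-)^\sigma .
\]
Since $\sigma/s<1$, a large fixed $K$ gives $\lambda_n^-\ge c'n^{-1/s}$ with some $c'>0$.
\end{proof}

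\begin{rem}
In \cite{KN1} the operator is defined on $W_{0,2}^\ell(\Q)$, with the norm $\|\nabla_\ell u\|_{L^2}$. Suppose that $V$ is supported in a compact subset of the open cube. Then the $n$-th positive and negative eigenvalues for the two boundary conditions agree up to factors depending on the support. To see this, use the inclusion in one direction and multiplication by a cut-off function in the other. So Theorems~\ref{thm:main} and~\ref{thm:orders} carry over to Dirichlet conditions for such weights, with constants depending on the support.
\end{rem}

\section{Application to polyharmonic operators}

\subsection{Eigenvalue asymptotics}\label{sec:weyl}

In this section the weight is indicated in the counting functions. We use the classical Weyl formula \cite{BS70,BS80}: for every bounded measurable function $G$,
\begin{equation}\label{eq:classical}
\lim_{t\searrow0}t^\sigma n_\pm(t;G)=\omega\int_\Q\max\{\pm G,0\}^\sigma\dd\Lambda .
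\end{equation}
By \eqref{eq:fried} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bounded}
r_Q^{-2\ell}\J_G(Q)\le C\Bigl(r_Q^{-m}\int_{\wh Q}G^2\dd\Lambda\Bigr)^{1/2}.
\end{equation}
Testing with a bump function shows that $\J_1(Q)\ge cr_Q^{2\ell}$ for the constant function $1$. We define the maximal function $\M V:=(\J_V)^*$. It is subadditive in $V$, and $\M(-V)=\M V$.

\begin{lem}\label{lem:CZ}
Let $V$ be a weight and $\alpha\ge\J_V(\Q)$. There are a Borel set $\Omega\subset\Q$ with $\Lambda(\Omega)\le3^m\Lambda\{\M V>\alpha\}$ and a function $G$ with $|G|\le C\alpha$ such that, for almost every $x\in\Q\setminus\Omega$,
\[
r_Q^{-2\ell}\J_{V-G}(Q)\to0\qquad\text{as }Q\ni x\text{ shrinks}.
\]
\end{lem}

\begin{proof}
Let $\cE:=\{Q:r_Q^{-2\ell}\J_V(Q)>\alpha\}$ and $\Omega:=\Q\cap\bigcup_{Q\in\cE}3Q$. The bound on $\Lambda(\Omega)$ follows by passing to the cubes of $\cE$ which are maximal under inclusion. Let $\cS$ be the upper family of all $Q$ for which there is no $Q'\in\cE$ with $Q\preceq Q'$. It contains $\Q$, and every cube not in $\cS$ lies in $\Omega$.

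For $k\ge1$ let $\cP_k:=\cP(\{Q\in\cS:r_Q>2^{-k}\})$. Each $R\in\cP_k$ has side length $2^{-k}$ or belongs to $\cP(\cS)$. In both cases $R^+\in\cS$, so $\J_V(R)\le C\alpha r_R^{2\ell}$. By \eqref{eq:cut},
\[
|V(\chi_R^2v)|\le C\a\,r_R^m|v|_R\qquad\text{for }v\in W_2^\ell(\wh R),\quad\text{where }\a:=\alpha .
\]
Define $q_R\in\Pi$ by $\int\chi_R^2q_Rq\dd\Lambda=V(\chi_R^2q)$ for all $q\in\Pi$. Taking $q=q_R$ and using $\chi_R\ge c$ on $R$, we see that $|q_R|\le C\alpha$ on $\wh R$. Thus $G_k:=\sum_{R\in\cP_k}\chi_R^2q_R$ satisfies $|G_k|\le C\alpha$.

The functional $f\mapsto V(\chi_R^2f)-\int\chi_R^2q_Rf\dd\Lambda$ vanishes on $\Pi$. Using \eqref{eq:poin} and $m+\varrho/2=\ell+m/2$, we get
\[
|(V-G_k)(f)|\le C\alpha\sum_{R\in\cP_k}r_R^\ell\Lambda(R)^{1/2}\|\nabla_\ell f\|_{L^2(\wh R)} .
\]
The cubes of side length $2^{-k}$ contribute at most $C\alpha2^{-k\ell}\|f\|$. Hence a weak$^*$ cluster point $G\in L^\infty$ of $(G_k)$ satisfies the same estimate with $\cP(\cS)$ in place of $\cP_k$.

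Let $x\in Q\setminus\Omega$, so that $Q\in\cS$, and let $f\in H(Q)$. By Lemma~\ref{lem:graded}(i), the cubes $R\in\cP(\cS)$ which contribute to the sum satisfy $r_R\le r_Q$ and $R\subset\Omega\cap5Q$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:graded}(ii) give
\[
r_Q^{-2\ell}\J_{V-G}(Q)\le C\alpha\bigl(\Lambda(\Omega\cap5Q)/\Lambda(Q)\bigr)^{1/2}.
\]
By the Lebesgue density theorem this tends to zero for almost every $x\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We first show that $\M V$ is $\sigma$-integrable. By subadditivity and symmetry we may assume $\sum_n(\lambda_n^+)^\sigma<\infty$. Apply Proposition~\ref{prop:maximal} to $\cU=\D_0\cup\dots\cup\D_k$ and let $k\to\infty$. Then use \eqref{eq:Psum} with $\tau\searrow0$, and \eqref{eq:compare}. This gives
\[
\int_\Q(\M V)^\sigma\dd\Lambda\le C\Bigl(M^\sigma+\sum_n(\lambda_n^+)^\sigma\Bigr)<\infty .
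\]

For large $\alpha$ let $\Omega_\alpha$ and $G_\alpha$ be as in Lemma~\ref{lem:CZ}. Since $\M V$ is $\sigma$-integrable,
\begin{equation}\label{eq:small}
\delta_\alpha:=\int_{\Omega_\alpha}\bigl((\M V)^\sigma+\alpha^\sigma\bigr)\dd\Lambda\to0\qquad\text{as }\alpha\to\infty .
\end{equation}
By \eqref{eq:bounded} and the Lebesgue differentiation theorem, the number $g(x):=G_\alpha(x)$ has the property stated in the theorem for almost every $x\notin\Omega_\alpha$. The bound $\J_1(Q)\ge cr_Q^{2\ell}$ shows that such a number is unique and that $|g|\le C\M V$. So $g$ is defined almost everywhere and is $\sigma$-integrable. By \eqref{eq:small},
\[
\int_\Q\max\{\pm G_\alpha,0\}^\sigma\dd\Lambda\to\int_\Q\max\{\pm g,0\}^\sigma\dd\Lambda\qquad\text{as }\alpha\to\infty .
\]

Put $B_\alpha:=V-G_\alpha$. Then $\M B_\alpha\le\M V+C\alpha$ by \eqref{eq:bounded}. Lemmas~\ref{lem:count}, \ref{lem:local}, \ref{lem:number} and~\ref{lem:CZ} together give
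\[
\limsup_{t\searrow0}t^\sigma n(t;B_\alpha)\le C\int_{\Omega_\alpha}(\M B_\alpha)^\sigma\dd\Lambda\le C\delta_\alpha .
\]
For $0<\varepsilon<1$ the min-max principle gives
\[
n_\pm((1+\varepsilon)t;G_\alpha)-n(\varepsilon t;B_\alpha)\le n_\pm(t;V)\le n_\pm((1-\varepsilon)t;G_\alpha)+n(\varepsilon t;B_\alpha).
\]
Multiply by $t^\sigma$ and use \eqref{eq:classical}. Letting first $t\searrow0$, then $\alpha\to\infty$ and finally $\varepsilon\searrow0$ completes the proof.
\end{proof}

\subsection{Optimality}\label{sec:optimal}

The extremal weights are sums of quadrature errors on finer and finer grids.

\begin{thm}\label{thm:optimal}
Let $(a_n)$ be a positive non-increasing sequence with $c_1a_n\le a_{2n}\le2^{-1/s}a_n$ for some $c_1>0$ and $0<s<2\sigma$. Then there is a weight $V$ with $V(1)=0$, supported in any prescribed subcube of $\Q$, such that for all $n$
\[
\lambda_n^+\le Ca_n,\qquad(\lambda_n^-)^\sigma\ge\frac cn\sum_{i=1}^na_i^\sigma .
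\]
Here the constants may also depend on $c_1$, $s$ and the subcube.
\end{thm}

\begin{proof}
Let $\mu$ be the product Gauss quadrature rule on $[0,1]^m$ with $\ell^m$ nodes. It is a positive measure, and $W:=\mu-\Lambda|_{[0,1]^m}$ vanishes on $\Pi$. For a cube $S=x_S+h[0,1]^m$ put $W_S(f):=h^{-\varrho}W(f(x_S+h\,\cdot))$. By scaling,
\[
|W_S(f)|\le Ch^{-\varrho/2}\|\nabla_\ell f\|_{L^2(S)} .
\]
Inside the prescribed subcube choose disjoint closed cubes $U_k$, $k\ge0$, of side lengths $c(k+1)^{-2}$. Divide $U_k$ into $2^{km}$ equal cubes $S$, of side length $h_k$. Put
\[
b_k:=a_{2^{km}},\qquad V_k:=b_k\sum_{S\subset U_k}W_S .
\]
Then $b_k\le2^{-(k-K)m/s}b_K$ for $k\ge K$, and
\begin{equation}\label{eq:Vk}
\|V_k\|_*\le Cb_k2^{k\ell}(k+1)^\varrho .
\end{equation}
Since $m/s>\ell$, the series $V:=\sum_kV_k$ converges to a weight with $V(1)=0$ and $\|V\|_*\le Ca_1$.

\emph{Upper bound.} For $0\le i\le k$ divide $U_k$ into $2^{im}$ equal cubes $B$, and suppose $u\perp\Pi$ in each $L^2(B)$. The analogues of \eqref{eq:alg} and \eqref{eq:poin} on $B$ give
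\[
\|\nabla_\ell(u^2)\|_{L^2(B)}\le C(2^{k-i}h_k)^{\varrho/2}\|\nabla_\ell u\|_{L^2(B)}^2 .
\]
Each $B$ consists of $2^{(k-i)m}$ cubes $S$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:block}
|V_k(u^2)|\le Cb_k2^{(k-i)\ell}\|u\|^2 .
\end{equation}
Fix $\theta>0$ with $\varepsilon:=m/s-(1+\theta)\ell>0$, and fix $K\ge0$. For $k>K$ put $i_k:=K-\lceil\theta(k-K)\rceil$. We impose two sets of conditions on $u$. First, $u$ vanishes at all nodes of $V_0,\dots,V_K$. Second, for each $k>K$ with $i_k\ge0$, it satisfies the above orthogonality with $i=i_k$. Altogether these are at most $C2^{Km}$ linear conditions.

For such $u$ we have $V_k(u^2)\le0$ if $k\le K$. For $k>K$ we have
\[
|V_k(u^2)|\le Cb_K2^{-\varepsilon(k-K)}(k-K+1)^\varrho\|u\|^2 .
\]
If $i_k\ge0$ this follows from \eqref{eq:block}. If $i_k<0$ it follows from \eqref{eq:Vk}, since then $k<(1+\theta)(k-K)$. Summing over $k$ gives $\lambda_n^+\le Cb_K$ for $n>C2^{Km}$. As $a_{2n}\ge c_1a_n$ and $\lambda_1^+\le Ca_1$, this proves $\lambda_n^+\le Ca_n$ for all $n$.

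\emph{Lower bound.} Each cube $S$ of $U_k$ contains a cube of side length $ch_k$ without nodes, on which $V$ equals the constant $-b_kh_k^{-2\ell}$. Divide this cube into $L^m$ equal cubes. Bump functions $u$ supported in them satisfy $-V(u^2)\ge cb_kL^{-2\ell}\|u\|^2$. Choosing $L\asymp(b_k/t)^{1/(2\ell)}$, we find
\[
t^\sigma n_-(t)\ge c\sum_{k:\,b_k>Ct}2^{km}b_k^\sigma\ge c\sum_{i:\,a_i>Ct}a_i^\sigma .
\]
Let $A^\sigma:=n^{-1}\sum_{i\le n}a_i^\sigma$ and $t:=\delta A$. The last sum is at least $nA^\sigma(1-(C\delta)^\sigma)$. For a sufficiently small constant $\delta$ it follows that $n_-(t)\ge n$, that is, $\lambda_n^->\delta A$.
\end{proof}

\begin{rem}
If $\sum_na_n^\sigma=\infty$, then this weight satisfies $n^{1/\sigma}\lambda_n^-\to\infty$. For instance, $a_n=(n\log(n+1))^{-1/\sigma}$ gives $t^\sigma n_+(t)\to0$ and $t^\sigma n_-(t)\to\infty$. Hence the summability condition in Theorem~\ref{thm:weyl} cannot be weakened to $n_+(t)=o(t^{-\sigma})$.
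\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:orders}(iii)]
By (i) and (ii), no other pairs occur.

For $\sigma<s<2\sigma$ apply Theorem~\ref{thm:optimal} with $a_n=n^{-1/s}$. Then $s^+\le s\le s^-$, and (ii) gives $s^+=s^-=s$. For $s=2\sigma$ take such weights with exponents $s_j\nearrow2\sigma$, supported in disjoint cubes, and add them with small positive coefficients. The test functions used for the lower bound show that $s^-\ge s_j$ for all $j$. Hence $s^+=s^-=2\sigma$.

For every $D\in[0,m]$ there is an Ahlfors regular measure $\nu$ of dimension $D$ in any given cube. Its $L^q$-spectrum is $D(1-s)$, so $s_\varrho(\J_\nu)=D/(D+\varrho)$. This value ranges over $[0,\sigma]$. Let $V=\nu_1-\nu_2$ for two such measures with disjoint compact supports. On all sufficiently small cubes $J^+$ depends only on $\nu_1$, and $J^-$ only on $\nu_2$. By (i), every pair in $[0,\sigma]^2$ arises in this way.
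\end{proof}

\subsection{Planar Kre\u{\i}n--Feller operators}\label{sec:plane}

In this last section $\ell=1$ and $m=2$, so that $\varrho=0$ and the Weyl exponent is $1$. The space $H$ is no longer an algebra, and Theorem~\ref{thm:main} fails. The coincidence of the orders survives for weights of the form
\begin{equation}\label{eq:planar}
V(f)=\int_\Q(F\cdot\nabla f+F_0f)\dd\Lambda,\qquad|F|,\,F_0\in L^p(\Q),\quad p>2 .
\end{equation}
Define $q<\infty$ by $1/p+1/q=1/2$. By H\"older's and Sobolev's inequalities, $V(uv)$ is a bounded form on $H$, and $J(Q)\le C_Vr_Q^{2/q}$. The estimates \eqref{eq:poin}, \eqref{eq:fried} and \eqref{eq:cut} remain true, the last one by the product rule. Therefore Lemma~\ref{lem:count} and \eqref{eq:levels} hold with the same proofs. As before, $s^\pm$ is the infimum of all $s>0$ for which $\sum_{Q\in\D_k}J^\pm(Q)^s$ grows subexponentially in $k$.

\begin{thm}
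For $V$ as in \eqref{eq:planar} we have $s^\mp\le\max\{1,s^\pm\}$. In particular, $s^+=s^-$ if one of these numbers exceeds $1$.
\end{thm}

\begin{proof}
Fix $s>\max\{1,s^+\}$. By symmetry it suffices to prove $s^-\le s$. Constants may depend on $V$ and $s$. By \eqref{eq:levels}, $\sum_{R\in\D_k}J^+(R)^s\le C$ for all $k$. For $R\in\D_k$ let $\chi_R$ belong to the partition $\D_k$. The space $W_2^1(\wh R)\cap L^\infty$ is an algebra with the norm $[v]_R:=|v|_R+\|v\|_\infty$. Put
\[
a(R):=\sup\{|V(\chi_R^2v)|:[v]_R\le1\},\qquad A_k:=\Bigl(\sum_{R\in\D_k}a(R)^s\Bigr)^{1/s}.
\]

Let $Q\in\D_k$ and $R\in\D_{k+K}$. We repeat the argument for \eqref{eq:root} in this algebra, with $\chi_Q\chi_R$ in place of $\chi_R$. It gives
\[
c\sup_{[v]_R\le1}|V(\chi_Q^2\chi_R^2v)|\le-V(\chi_Q^2\chi_R^2)+CJ^+(R).
\]
If $R\subset Q$ and $K$ is large, then $[\chi_Q^{-2}]_R\le C$, and the left-hand side is at least $c\,a(R)$. Summing over all $R\in\D_{k+K}$ with $\wh R\cap\wh Q\ne\varnothing$ yields
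\[
\sum_{R\in\D_{k+K},\ R\subset Q}a(R)\le Ca(Q)+C\sum_{R\in\D_{k+K},\ R\subset3Q}J^+(R).
\]
Since $s\ge1$, it follows that $A_{k+K}\le CA_k+C_K$, where $C$ does not depend on $K$. As $K$ can be taken arbitrarily large, $A_k$ grows subexponentially.

Now let $R\in\D_k$ and $u\in H(R)$ with $\|u\|\le1$. Fix $\delta>0$, and let $u_1$ be the truncation of $u$ at the heights $\pm h$, where $h:=2^{\delta k}$. Then $[u_1^2]_{R'}\le Ch^2$ for $R'\sim R$, so
\[
|V(u_1^2)|\le Ch^2\sum_{R'\sim R}a(R').
\]
Since $H$ embeds into every $L^r(\Q)$ with $r<\infty$, we also have, for every $N$,
\[
|V(u^2-u_1^2)|\le C\|u\mathbf 1_{\{|u|>h\}}\|_{L^q}\le C_Nh^{-N}.
\]
Therefore
\[
\sum_{R\in\D_k}J(R)^s\le C2^{2\delta sk}A_k^s+C_N2^{(2-N\delta s)k}.
\]
Take $N$ large and then let $\delta\searrow0$. The left-hand side thus grows subexponentially, and $s^-\le s$.
\end{proof}

\end{document}
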